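\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\e{\varepsilon}
\def\cQ{\mathcal{Q}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\RS}{RS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Minimax formulas for deep RBM\MakeLowercase{s}]
{Minimax formulas for the free energy of deep restricted Boltzmann machines at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider deep restricted Boltzmann machines with $\pm1$ units and independent Gaussian weights. Genovese gave a $\min\max$ formula for the replica symmetric approximation of their free energy, for biases of size at most $L/2$, where $L=\log\sqrt{2+\sqrt3}$. We prove that the true limiting free energy is a minimax of the Parisi functional, at every temperature and for arbitrary biases, if the inner optimisation runs along hyperbolas. The formula extends to multi-species mixed $p$-spin models, convex or not. We also show that the original prescription, a minimum over the odd layers and a maximum over the even ones, is exact at every temperature when the biases of the odd layers have size at most $L$, and that this constant is optimal. The new tools are two concavity properties of the Parisi functional in a field.

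\vspace{0.3cm}
\noindent{\bf MSC:} 82D30, 49K35, 35B50.
\end{abstract}

\maketitle

\section{Introduction}

A deep restricted Boltzmann machine (dRBM) is a chain of layers of binary units, each layer interacting only with its neighbours \cite{SH}. With random weights it is a spin glass whose covariance is an indefinite quadratic form of the overlaps. The classical Parisi formula, a minimisation which relies on convexity of the covariance, does not apply to it.

Genovese \cite{G} showed that for small biases the replica symmetric (RS) approximation of the free energy is obtained by minimising over the odd layers and maximising over the even ones. He expected this structure to survive replica symmetry breaking. The limiting free energy has since been identified, for zero biases by Chen, Issa and Mourrat \cite{CIM} and in general by Boursier and Mourrat \cite{BM}. The concavity on which \cite{CIM} rests fails for large biases \cite{M}. The formula of \cite{BM} therefore goes through models with constrained magnetisation, and it consists of four nested optimisations, or of an optimisation over martingales.

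In this note we show that the free energy is, for all biases, a two-level minimax of the ordinary Parisi functional. We also find the optimal bound on the biases under which the odd/even prescription is correct. We first fix the notation.

\subsection{The model}
There are $\nu\geq2$ layers. Layer $x\in[\nu]$ has $N_x$ units $\s^{(x)}_i\in\{-1,1\}$ and a bias $b_x\in\R$. We put $N=\sum_xN_x$ and assume $N_x/N\to\a_x\in(0,1)$. The sets of odd and even layers are $V$ and $H$, and $x\sim y$ means $|x-y|=1$. Given i.i.d.\ standard Gaussian weights $\xi^{(x)}_{ij}$ and $\b>0$, the Hamiltonian and the free energy are
\begin{align}
H_N(\s)&:=-\frac1{\sqrt N}\sum_{x=1}^{\nu-1}\sum_{i,j}\xi^{(x)}_{ij}\s_i^{(x)}\s_j^{(x+1)}\,,\nonumber\\
A_N&:=\frac1N\log\Big(2^{-N}\sum_\s\exp\Big(-\b H_N(\s)+\sum_{x,i}b_x\s_i^{(x)}\Big)\Big)\,.\label{eq:AN}
\end{align}
The limit $A:=\lim_NE[A_N]$ exists by \cite{BM}, and $A_N\to A$ almost surely by Gaussian concentration. The letter $\eta$ always denotes a standard Gaussian variable, and
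$$
L:=\log\sqrt{2+\sqrt3}\,,\qquad\text{so that}\qquad\tanh^2L=\tfrac13\,.
$$

\subsection{Main results and RS approximation}
A \emph{path} is a bounded non-decreasing function $[0,1)\to[0,\infty)$, up to equality almost everywhere. We write $\cQ$ for the set of paths, $\cQ_{\leq1}$ for those bounded by $1$, and $\ip{\cdot,\cdot}$, $\|\cdot\|$ for the inner product and norm of $L^2[0,1)$. Products and powers of paths are pointwise. A \emph{step path} takes finitely many values.

For a step path $Z$ let $m(t)$ be the Lebesgue measure of $\{Z\leq t\}$, and let $\Phi$ be the Cole--Hopf solution of the Parisi equation
\begin{equation}\label{eq:PDE}
\partial_t\Phi+\tfrac12\big(\partial_h^2\Phi+m(t)(\partial_h\Phi)^2\big)=0\,,\qquad \Phi(t,h)=\log\cosh h-\tfrac t2\quad\text{for }t\geq\max Z\,.
\end{equation}
We set $\Psi_b(Z):=\Phi(0,b)$. The following facts are known \cite[Proposition 3.1, Corollary 5.2]{CM}. The functional $\Psi_b$ is Lipschitz in $L^1$, so it extends to $\cQ$. The extension is Fr\'echet differentiable in $L^2$, with derivative $-\frac12\Gamma_b(Z)$, where $\Gamma_b:\cQ\to\cQ_{\leq1}$ is Lipschitz in $L^2$. In particular $\Psi_b$ is non-increasing. On constant paths
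\begin{equation}\label{eq:const}
\Psi_b(Z)=E\log\cosh(b+\eta\sqrt Z)-\tfrac Z2\,,\qquad\Gamma_b(Z)=E\tanh^2(b+\eta\sqrt Z)\,.
\end{equation}

For $q\in\cQ^\nu$ let $Z_x[q]:=\b^2\sum_{y\sim x}\a_yq_y$. The Parisi functional of the dRBM is
\begin{equation}\label{eq:P}
\cP(q):=\sum_{x=1}^\nu\a_x\Psi_{b_x}(Z_x[q])+\frac{\b^2}2\sum_{x=1}^{\nu-1}\a_x\a_{x+1}\big(1+\ip{q_x,q_{x+1}}\big)\,,
\end{equation}
and its self-consistency equations are
\begin{equation}\label{eq:fix}
q_x=\Gamma_{b_x}(Z_x[q])\,,\qquad x\in[\nu]\,.
\end{equation}
The restriction of $\cP$ to constant paths is the function $\RS$ of \cite{G}, with each pair of adjacent layers counted once. The formula of \cite{G} states that if $|b_x|\leq L/2$ for all $x$, then
\begin{equation}\label{eq:RSminmax}
\min_{q_V\in[0,1]^V}\ \max_{q_H\in[0,1]^H}\RS(q)=\RS(\bar q)
\end{equation}
for a stationary point $\bar q$. As in \cite{G}, we can also write \eqref{eq:P} in terms of $p_x=\a_xq_x$ and $Q_x=\sum_{y\sim x}\a_yq_y$, $x\in V$, and treat these as free variables:
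$$
\overline\cP(p,Q):=\sum_{x\in V}\a_x\Psi_{b_x}(\b^2Q_x)+\sum_{y\in H}\a_y\Psi_{b_y}\Big(\b^2\sum_{x\sim y}p_x\Big)+\frac{\b^2}2\sum_{x\in V}\ip{p_x,Q_x}+\frac{\b^2}2\sum_{x=1}^{\nu-1}\a_x\a_{x+1}\,.
$$
In \cite{G} the maximum is taken at fixed $p_x$. Our first result says that fixing the product $p_xQ_x$ instead gives the true free energy for all values of the parameters.

\begin{theorem}\label{th:all}
For every $\b>0$ and every $b\in\R^\nu$,
\begin{equation}\label{eq:hyp}
A=\min_{r\in\cQ^V}\ \sup\big\{\overline\cP(p,Q)\,:\,p,Q\in\cQ^V,\ p_xQ_x=r_x\text{ for all }x\in V\big\}\,.
\end{equation}
There is a minimiser $r$ at which the supremum is attained.
\end{theorem}

The second result concerns the odd/even prescription.

\begin{theorem}\label{th:sharp}
\emph{(i)} Let $|b_x|\leq L$ for all $x\in V$, the biases in $H$ being arbitrary. Then for every $\b>0$
\begin{equation}\label{eq:minmax}
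A=\min_{q_V\in\cQ_{\leq1}^V}\ \max_{q_H\in\cQ_{\leq1}^H}\cP(q)\,.
\end{equation}
Moreover \eqref{eq:RSminmax} holds for a constant solution $\bar q$ of \eqref{eq:fix}.

\emph{(ii)} Let $|b_x|>L$ for all $x\in V$ and $b_y\neq0$ for all $y\in H$. There is $c>0$ such that the following holds for all small $\b$. The system \eqref{eq:fix} has a unique solution $\bar q$, which is constant, and $A=\RS(\bar q)$. The $\min\max$ in \eqref{eq:RSminmax} and the one in \eqref{eq:minmax} are both at least $A+c\b^4$.
\end{theorem}

Theorem \ref{th:all} does not depend on the layered architecture. Replace $-\b H_N$ in \eqref{eq:AN} by a centred Gaussian field with covariance $N\,\Xi\big((N^{-1}\s^{(x)}\cdot\tau^{(x)})_{x\in[\nu]}\big)$ at $(\s,\tau)$, where
\begin{equation}\label{eq:Xi}
\Xi=\sum_{a\in\mathcal A}\prod_{i=1}^{d_a}\ell_{ai}\,.
\end{equation}
Here $\mathcal A$ is finite, $d_a\geq2$, and each $\ell_{ai}$ is a non-zero linear form on $\R^\nu$ with coefficients $\ell^x_{ai}\geq0$. Every finite mixture of multi-species $p$-spin interactions with $p\geq2$ has this form. For a family of paths $Y=(Y_{ai})$ let $\zeta_x(Y):=\sum_{a,i}\ell_{ai}^xY_{ai}$ and
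$$
\cF(Y):=\sum_x\a_x\Psi_{b_x}(\zeta_x(Y))+\sum_a\frac{d_a-1}2\int_0^1\Big(\prod_iY_{ai}\Big)^{\frac1{d_a-1}}+\frac{\Xi(\a)}2\,.
$$
For $Z,q\in\cQ^\nu$, with $\a q:=(\a_xq_x)_x$, we also set
\begin{equation}\label{eq:J}
\cJ(Z,q):=\sum_x\a_x\Big(\Psi_{b_x}(Z_x)+\frac12\ip{q_x,Z_x}\Big)-\frac12\int_0^1\Xi(\a q)+\frac{\Xi(\a)}2\,.
\end{equation}

\begin{theorem}\label{th:gen}
For the model \eqref{eq:Xi} and every $b\in\R^\nu$,
\begin{equation}\label{eq:gen}
A=\min_{r\in\cQ^{\mathcal A}}\ \sup\Big\{\cF(Y)\,:\,Y_{ai}\in\cQ,\ \prod_iY_{ai}=r_a\text{ for all }a\Big\}\,.
\end{equation}
There is a minimiser $r$ at which the supremum is attained. If $|b_x|\leq L$ for all $x$, the Hopf formula $A=\min_{q\in\cQ^\nu}\sup_{Z\in\cQ^\nu}\cJ(Z,q)$ holds as well.
\end{theorem}

These results rest on the following properties of a single unit.

\begin{theorem}\label{th:conc}
\emph{(i)} For every $b\in\R$, $Z,\tilde Z\in\cQ$ and $\theta\in(0,1)$,
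$$
\Psi_b\big(Z^{1-\theta}\tilde Z^\theta\big)\geq(1-\theta)\Psi_b(Z)+\theta\Psi_b(\tilde Z)\,.
$$
\emph{(ii)} The functional $\Psi_b$ is concave on $\cQ$ if and only if $|b|\leq L$.
\end{theorem}

After a discussion of earlier work, Section \ref{sect:conc} proves Theorem \ref{th:conc} by applying the maximum principle to derivatives of $\Phi$. Section \ref{sect:proof} combines it with the results of \cite{BM} and \cite{C} to prove the minimax formulas. We make no claim about uniqueness of the optimisers at general $\b$, or about the law of the overlaps.

\subsection{Related literature}
The RS $\min\max$ formula for two layers of $\pm1$ units is due to Barra, Genovese and Guerra \cite{BGG}. The annealed and RS regimes of deep machines were studied in \cite{ABCM,ACM,G}, the Nishimori line in \cite{ACCM}, and high temperature fluctuations in \cite{DW}. For convex covariances the multi-species Parisi formula was proved in \cite{BCMT,P15}.

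Without convexity, Mourrat \cite{M} bounded the free energy of the bipartite model by the solution of a Hamilton--Jacobi equation. Chen and Mourrat \cite{CM}, and Chen \cite{C} for several species, proved that the limit is a critical value of $\cJ$ if it exists. Existence was proved in \cite{Ho2}. The limit was identified for $\pm1$ spins in \cite{CIM,BM} and for vector spins in \cite{CHI}. We use the results of \cite{BM,C} as inputs and state them in Section \ref{sect:proof}.

The closest work to Theorem \ref{th:conc} is the concavity of $\Psi_0$, proved by Chen, Issa and Mourrat \cite{CIM} and by Ho \cite{Ho}. In \cite{CIM} it yields the Hopf formula for zero biases, so in that case \eqref{eq:minmax} is essentially known. Boursier and Mourrat \cite{BM} proved concavity at fixed magnetisation. At fixed bias, Mourrat \cite[Section 6]{M} observed that concavity fails for $|b|>L$; this is the threshold $(3+\sqrt3)/6$ on the prior recalled in \cite{CIM}. The ``only if'' in Theorem \ref{th:conc}(ii) is thus his. What is new is concavity in the whole remaining range $0<|b|\leq L$, together with part (i).

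We borrow two ideas. Proving concavity by diagonal dominance of the Hessian is the strategy of \cite{CIM}, where the sign of the off-diagonal entries comes from a monotonicity property of Panchenko \cite{P05}. Propagating inequalities between the derivatives of $\Phi$ along the Cole--Hopf recursion is a method of Lopatto \cite{Lo}. Lemma \ref{lem:K} is of the type of his inequalities, and we claim no novelty for it.

\section{Concavity lemmas}\label{sect:conc}

Fix $0=m_0<m_1<\dots<m_{k+1}=1$ and put $w_l:=m_{l+1}-m_l$. In this section $Z$ equals $Z_l$ on $[m_l,m_{l+1})$, where $0=Z_{-1}<Z_0<\dots<Z_k$. Thus $m(t)=m_l$ on the strip $Z_{l-1}\leq t<Z_l$. A prime denotes $\partial_h$. We set
$$
u:=\Phi'\,,\qquad v:=\Phi''\,,\qquad T:=\tanh h\,,\qquad\cL:=\partial_t+\tfrac12\partial_h^2+mu\,\partial_h\,.
$$
On each strip
\begin{equation}\label{eq:rules}
\cL u=0\,,\quad\cL v=-mv^2\,,\quad\cL(f')=(\cL f)'-mvf'\,,\quad\cL(f_1f_2)=f_1\cL f_2+f_2\cL f_1+f_1'f_2'\,.
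\end{equation}
For $0\leq l\leq k$ let $g_l$ be the bounded solution of
$$
\cL g_l=0\quad\text{for }t<Z_l\,,\qquad g_l(Z_l,\cdot)=u(Z_l,\cdot)^2\,,
$$
and let $\Gamma_l:=g_l(0,b)$.

We record the regularity of these functions. On the $l$-th strip, with $\tilde h:=h+\eta\sqrt{Z_l-t}$, we have $\Phi(t,h)=m_l^{-1}\log Ee^{m_l\Phi(Z_l,\tilde h)}$, read as $E\Phi(Z_0,\tilde h)$ for $l=0$. A bounded solution of $\cL f=0$ is the weighted average
\begin{equation}\label{eq:tilt}
f(t,h)=E\Big[f(Z_l,\tilde h)\,e^{m_l(\Phi(Z_l,\tilde h)-\Phi(t,h))}\Big]\,.
\end{equation}
By backward induction on $l$, the functions $\Phi$ and $g_l$ are even in $h$, $|u|<1$ and $0\leq g_l\leq1$. Also $u$ and $g_l$ are smooth in $(t,h,Z)$ on each closed strip, with derivatives bounded uniformly in $h$. The weight in \eqref{eq:tilt} is at least $ce^{-C|\eta|}$, and it is $O(e^{C|\eta|})$ together with each of its $h$-derivatives. Applying \eqref{eq:tilt} to $1-u$ and $1-g_l$, we see that these functions and all their $h$-derivatives are $O(e^{-2h})$. Next, $v(t,h)$ is the weighted average of $v(Z_l,\tilde h)$ plus $m_l$ times the weighted variance of $u(Z_l,\tilde h)$, so $v\geq ce^{-2|h|}$. Consequently
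$$
z:=-\frac{v'}{2v}
$$
is bounded, and so is each of its $h$-derivatives. The constants here may depend on $Z$.

We apply the following maximum principle strip by strip, backwards in time.

\begin{lemma}\label{lem:MP}
Let $D=\R$ or $D=(0,\infty)$. Let $f$ be continuous and bounded on $[t_0,t_1]\times\overline D$, and $C^{1,2}$ on $[t_0,t_1)\times D$. Assume $\cL f+af'+cf\leq0$, where the function $a$ is bounded on $\{|h|\geq1\}$ and the function $c$ is bounded above. If $f\geq0$ for $t=t_1$ and for $h\in\partial D$, then $f\geq0$.
\end{lemma}
\begin{proof}
Take a smooth $\chi\geq1$ equal to $1$ on $[-1,1]$ and to $e^{|h|}$ for large $|h|$. For large $\lambda$, the function $\omega:=e^{\lambda(t_1-t)}\chi$ satisfies $\cL\omega+a\omega'+c\omega<0$. Let $\e>0$ and suppose that $\tilde f:=f+\e\omega$ has a zero. At a zero with the largest time coordinate we have $h\in D$, $\tilde f'=0$, $\tilde f''\geq0$ and $\partial_t\tilde f\geq0$. This contradicts $\cL\tilde f+a\tilde f'+c\tilde f<0$. So $\tilde f>0$, and we let $\e\to0$.
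\end{proof}

\begin{lemma}\label{lem:K}
Let $K:=z'-mv$ and $W:=vK$. For $h\geq0$ we have $K\geq0$ and $W'\leq0$. In particular $z'\geq0$, $z\geq0$ and $v'\leq0$ there.
\end{lemma}
\begin{proof}
By \eqref{eq:rules}, $\cL\log v=-mv-2z^2$. Using \eqref{eq:rules} and $v'=-2zv$ we get in turn
\begin{gather}
\cL z=2zK\,,\qquad\cL K=2zK'+(2z'-mv)K\,,\label{eq:Lz}\\
\cL W=2vK^2\,,\qquad\cL(W')=(4K-mv)W'+4zvK^2\,.\label{eq:LW}
\end{gather}
For $t\geq Z_k$ we have $m=1$ and $z=u=T$, so $K=0$. When $t$ crosses $Z_l$ backwards, $K$ increases by $w_lv>0$. Hence Lemma \ref{lem:MP} on $\R$ and \eqref{eq:Lz} give $K\geq0$. Since $z$ is odd, the last assertion follows.

At the same crossing, $-W'$ increases by $-2w_lvv'$, which is non-negative for $h\geq0$. Moreover $W'(t,0)=0$ and $4zvK^2\geq0$ for $h\geq0$. So Lemma \ref{lem:MP} on $(0,\infty)$ applies to $-W'$ by \eqref{eq:LW}.
\end{proof}

The constant $L$ enters through the next lemma, whose first bound is an equality when $u=T$.

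\begin{lemma}\label{lem:kappa}
Let $\kappa:=(uv)'/(uv)=v/u-2z$. For $h>0$,
$$
\kappa\geq\frac{1-3T^2}{T}\,,\qquad\kappa'\leq0\,,\qquad\Big(\frac{v'}u\Big)'\geq0\,.
$$
\end{lemma}
\begin{proof}
The functions $u-z$ and $T-u$ vanish at $t=Z_k$ and at $h=0$. For $h>0$ they satisfy
$$
\cL(u-z)=-2zK\leq0\,,\qquad\cL(T-u)+(1-T^2)(T-u)=-(1-m)(1-T^2)u\leq0\,.
$$
Thus $z\leq u\leq T$ by Lemma \ref{lem:MP}. The logarithmic derivative of $v/(1-T^2)$ is $2(T-z)$, so this ratio is non-decreasing on $(0,\infty)$. Therefore $u=\int_0^hv\leq Tv/(1-T^2)$, and
$$
\kappa\geq\frac{1-T^2}T-2T=\frac{1-3T^2}T\,.
$$
Next, $\kappa'=v'/u-v^2/u^2-2z'\leq0$ by Lemma \ref{lem:K}. For the last bound we compute
$$
\Big(\frac{v'}u\Big)'=\frac{2v^2}{u^2}F\,,\qquad F:=z+\frac uv(2z^2-z')\,.
$$
Since $W'=v(z''-2zz'+4mzv)$, Lemma \ref{lem:K} gives
$$
F'=2z^2+\frac uv\big(4z^3+2zz'-z''\big)=2z^2+\frac{4uz^3}v+4muz-\frac{uW'}{v^2}\geq0\,.
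$$
As $F(t,0)=0$, we conclude that $F\geq0$.
\end{proof}

\begin{lemma}\label{lem:g}
Each $g=g_l$ satisfies $0\leq hg'\leq2g$ for all $h$, and $g''\geq0$ for $|h|\leq L$.
\end{lemma}
\begin{proof}
By symmetry and continuity it is enough to consider $h>0$. We have $\cL(g')+mvg'=0$, $g'(t,0)=0$ and $g'(Z_l,\cdot)=2uv\geq0$. Hence $g'\geq0$.

Since $v'\leq0$ we have $u\geq hv$. The function $f:=2g-hg'$ is non-negative at $h=0$, and it equals $2u(u-hv)\geq0$ at $t=Z_l$. By \eqref{eq:rules}, $\cL f=-g''-m(u-hv)g'$. As $f'=g'-hg''$, this reads
$$
\cL f-\frac{f'}h=-\frac{g'}h-m(u-hv)g'\leq0\,.
$$
Lemma \ref{lem:MP} gives $f\geq0$.

Finally let $\rho:=g'/(2uv)\geq0$. Numerator and denominator are odd, and the denominator has a simple zero at the origin, so $\rho$ is smooth and even. By the estimates after \eqref{eq:tilt}, $\rho'$ is bounded. From $\cL(g')=-mvg'$ and $\cL(uv)=-muv^2+vv'$ we get
$$
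\cL\rho+\kappa\rho'+\frac{v'}u\rho=0\,.
$$
Differentiating and using Lemma \ref{lem:kappa},
$$
\cL(\rho')+\kappa\rho''+\Big(mv+\kappa'+\frac{v'}u\Big)\rho'=-\Big(\frac{v'}u\Big)'\rho\leq0\,.
$$
The coefficient of $\rho'$ is at most $mv$, and $\kappa$ is bounded for $h\geq1$. Moreover $\rho'=0$ at $h=0$, and also at $t=Z_l$, where $\rho=1$. Lemma \ref{lem:MP} gives $\rho'\geq0$. Since $\kappa\geq0$ on $(0,L]$ by Lemma \ref{lem:kappa}, we obtain $g''=2uv(\rho'+\kappa\rho)\geq0$ there.
\end{proof}

We now vary the path. Let $\partial_j:=\partial/\partial Z_j$.

\begin{lemma}\label{lem:Hess}
We have $\partial_l\Psi_b=-\frac12w_l\Gamma_l$ and $\partial_j\Gamma_l\leq0$ for $j<l$. Moreover
\begin{align}
\sum_j\partial_j\Gamma_l&\geq0\qquad\text{if }|b|\leq L\,,\label{eq:shift}\\
\Gamma_l+\sum_jZ_j\partial_j\Gamma_l&\geq0\qquad\text{for all }b\in\R\,.\label{eq:scale}
\end{align}
\end{lemma}
\begin{proof}
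For $t>Z_j$ the function $\Phi(t,\cdot)$ does not depend on $Z_j$. We differentiate the continuity condition at $t=Z_j$ with respect to $Z_j$. Since $m$ jumps by $w_j$ there,
$$
\partial_j\Phi(Z_j-,\cdot)=\partial_t\Phi(Z_j+,\cdot)-\partial_t\Phi(Z_j-,\cdot)=-\tfrac12w_ju^2\,.
$$
For $t<Z_j$ we have $\cL\partial_j\Phi=0$, so $\partial_j\Phi=-\frac12w_jg_j$. This proves the first identity. For $j<l$ the same argument gives
$$
\partial_jg_l(Z_j-,\cdot)=-w_jug_l'\leq0\,,\qquad\cL\partial_jg_l=-m(\partial_ju)g_l'=\tfrac12w_jm\,g_j'g_l'\geq0\quad(t<Z_j)\,,
$$
because $u$, $g_j'$ and $g_l'$ have the sign of $h$. Lemma \ref{lem:MP} on $\R$ yields $\partial_jg_l\leq0$.

Adding $\e$ to all the $Z_j$ only lengthens the first strip, on which $m=0$. It therefore turns $\Gamma_l$ into $Eg_l(0,b+\eta\sqrt\e)$. Hence $\sum_j\partial_j\Gamma_l=\frac12g_l''(0,b)$, and \eqref{eq:shift} follows from Lemma \ref{lem:g}.

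For $\gamma>0$ let $u^\gamma(t,h)$ and $g^\gamma(t,h)$ be the functions $u$ and $g_l$ of the path $\gamma^2Z$, evaluated at $(\gamma^2t,\gamma h)$. Both are annihilated by $\partial_t+\frac12\partial_h^2+\gamma mu^\gamma\partial_h$. Their terminal values are $u^\gamma(Z_k,h)=\tanh(\gamma h)$ and $g^\gamma(Z_l,\cdot)=u^\gamma(Z_l,\cdot)^2$. Let $\dot u$ and $\dot g$ be the derivatives in $\gamma$ at $\gamma=1$; they are bounded. The function $\dot u$ is odd and
$$
\cL\dot u+mv\dot u=-muv\,,\qquad\dot u(Z_k,h)=h(1-T^2)\,.
$$
So $\dot u\geq0$ for $h\geq0$ by Lemma \ref{lem:MP}. It follows that on all of $\R$
$$
\cL\dot g=-m(u+\dot u)g_l'\leq0\,,\qquad\dot g(Z_l,\cdot)=2u\dot u\geq0\,,
$$
whence $\dot g\geq0$. By the chain rule and Lemma \ref{lem:g},
$$
0\leq\dot g(0,b)=2\sum_jZ_j\partial_j\Gamma_l+b\,g_l'(0,b)\leq2\sum_jZ_j\partial_j\Gamma_l+2\Gamma_l\,.
$$
This is \eqref{eq:scale}.
\end{proof}

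The $\Gamma_l$ extend continuously to $0\leq Z_0\leq\dots\leq Z_k$, with $\Gamma_l=\Gamma_{l+1}$ when $Z_l=Z_{l+1}$. Refining the partition, we see that for every step path $Z$ the path $\Gamma_b(Z)$ is the step path with values $\Gamma_l$.

\begin{proof}[Proof of Theorem \ref{th:conc}]
A symmetric matrix $M$ with non-positive off-diagonal entries and non-negative row sums is positive semidefinite, because
$$
\sum_{l,j}M_{lj}s_ls_j=\sum_l\Big(\sum_jM_{lj}\Big)s_l^2-\sum_{j<l}M_{lj}(s_l-s_j)^2\,.
$$
In the variables $Z_l$ the Hessian of $-2\Psi_b$ is $M_{lj}=w_l\partial_j\Gamma_l$. By Lemma \ref{lem:Hess} and symmetry its off-diagonal entries are non-positive. For $|b|\leq L$ its row sums are non-negative by \eqref{eq:shift}. In the variables $\log Z_l$ the Hessian is $Z_lM_{lj}Z_j+\delta_{lj}w_lZ_l\Gamma_l$, and its row sums are non-negative for all $b$ by \eqref{eq:scale}.

The set $\{0<Z_0<\dots<Z_k\}$ is convex in both systems of variables, so both concavity statements hold on it. Any two paths are bounded almost everywhere limits of such step paths on common partitions. The statements extend to $\cQ$ by $L^1$ continuity.

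Conversely, as observed in \cite{M}, the second derivative of $\Psi_b$ along constant paths equals, at $Z=0$,
\begin{equation}\label{eq:second}
-\tfrac12(1-\tanh^2b)(1-3\tanh^2b)
\end{equation}
by \eqref{eq:const}. This is positive for $|b|>L$.
\end{proof}

\section{Proofs of Theorems \ref{th:all}, \ref{th:sharp} and \ref{th:gen}}\label{sect:proof}

We work with the model \eqref{eq:Xi} and define $Z_x[q]:=\partial_x\Xi(\a q)$, which agrees with the earlier notation for the dRBM. We quote two results. In the notation of their sources they correspond to $t=\frac12$, $q'=Z/2$, $p=\a q$ and $\bar F_N(\frac12,0)=\frac12\Xi(\a)-E[A_N]+o(1)$.

For $\mu\in(-1,1)^\nu$ let
\begin{equation}\label{eq:Psimu}
\Psi_x^\mu(Z):=\inf_{h\in\R}\big\{\Psi_h(Z)-(h-b_x)\mu_x\big\}\leq\Psi_{b_x}(Z)\,,
\end{equation}
and let $\cJ^\mu\leq\cJ$ be the functional \eqref{eq:J} with $\Psi_x^\mu$ in place of $\Psi_{b_x}$.

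\begin{proposition}[Boursier--Mourrat \cite{BM}]\label{prop:BM}
Each $\Psi_x^\mu$ is concave on $\cQ$, and
$$
A=\sup_{\mu\in(-1,1)^\nu}A^\mu\,,\qquad A^\mu:=\inf_{q\in\cQ^\nu}\sup_{Z\in\cQ^\nu}\cJ^\mu(Z,q)\,.
$$
\end{proposition}

This combines \cite[Theorem 1.2]{BM}, the identity displayed after it, and the convexity of the function called $g_m$ there. The open cube suffices because $A^\mu$ extends continuously to the closed one.

\begin{proposition}[Chen {\cite[Theorem 1.2]{C}}]\label{prop:C}
There is a solution $\bar q\in\cQ_{\leq1}^\nu$ of \eqref{eq:fix} such that $A=\cJ(Z[\bar q],\bar q)$.
\end{proposition}

The theorem in \cite{C} assumes that the enriched free energy converges pointwise. This is proved in \cite{BM}.

Let $Z_1,\dots,Z_\nu$ be step paths. By Section \ref{sect:conc}, $h\mapsto\Psi_h(Z_x)$ is strictly convex and its slope tends to $\pm1$. So the infimum in \eqref{eq:Psimu} is attained at a unique $h_x$, which depends continuously on the values of $Z_x$. We set
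\begin{equation}\label{eq:qhat}
\hat q_x:=\Gamma_{h_x}(Z_x)\in\cQ_{\leq1}\,.
\end{equation}
This step path depends only on $\mu_x$ and $Z_x$. On a fixed partition, the envelope theorem shows that $\Psi_x^\mu$ is $C^1$ in the values of $Z_x$, up to the boundary, with partial derivatives $-\frac12w_l\hat q_{x,l}$. The next inequality plays the role of the sum rule of \cite{G}.

\begin{lemma}\label{lem:sum}
For all $\mu\in(-1,1)^\nu$ and all step paths $Z_1,\dots,Z_\nu$ we have $A^\mu\leq\cJ(Z,\hat q)$.
\end{lemma}
\begin{proof}
The differentiable functional $\Psi_{h_x}-(h_x-b_x)\mu_x$ lies above the concave functional $\Psi_x^\mu$ and touches it at $Z_x$. Hence, for any $\tilde Z\in\cQ$,
$$
\Psi_x^\mu(\tilde Z)-\Psi_x^\mu(Z_x)\leq\lim_{\theta\downarrow0}\frac{\Psi_{h_x}(Z_x+\theta(\tilde Z-Z_x))-\Psi_{h_x}(Z_x)}\theta=-\frac12\big\langle\hat q_x,\tilde Z-Z_x\big\rangle\,.
$$
So $Z$ maximises $\cJ^\mu(\cdot,\hat q)$, and $A^\mu\leq\cJ^\mu(Z,\hat q)\leq\cJ(Z,\hat q)$.
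\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $G(r)$ denote the supremum in \eqref{eq:gen}, and let $S(Y):=\sum_x\a_x\Psi_{b_x}(\zeta_x(Y))$.

\emph{Step 1: there is $\bar r$ with $G(\bar r)=A$, the supremum being attained.} Take $\bar q$ from Proposition \ref{prop:C} and define the paths
$$
\bar\lambda_a:=\prod_i\ell_{ai}(\a\bar q)\,,\qquad\bar Y_{ai}:=\prod_{j\neq i}\ell_{aj}(\a\bar q)\,,\qquad\bar r_a:=\prod_i\bar Y_{ai}=\bar\lambda_a^{d_a-1}\,.
$$
Then $\zeta_x(\bar Y)=Z_x[\bar q]$ and $\ell_{ai}(\a\bar q)\bar Y_{ai}=\bar\lambda_a$. Hence $\sum_x\a_x\bar q_xZ_x[\bar q]=\sum_ad_a\bar\lambda_a$, and $\cF(\bar Y)=\cJ(Z[\bar q],\bar q)=A$. It remains to show that $S(Y)\leq S(\bar Y)$ whenever $\prod_iY_{ai}=\bar r_a$ for all $a$.

For paths bounded away from zero, the derivative at $\theta=0$ in Theorem \ref{th:conc}(i) gives
\begin{equation}\label{eq:tangent}
\Psi_b(\tilde Z)-\Psi_b(Z)\leq\frac12\int_0^1\Gamma_b(Z)\,Z\log\frac Z{\tilde Z}\,.
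\end{equation}
Let $Y^\e:=Y+\e$, $\bar Y^\e:=\bar Y+\e$ and $q_x^\e:=\Gamma_{b_x}(\zeta_x(\bar Y^\e))$. Species which do not appear in $\Xi$ contribute a constant to $S$, and we ignore them. For the others, the log-sum inequality reads
$$
\zeta_x(\bar Y^\e)\log\frac{\zeta_x(\bar Y^\e)}{\zeta_x(Y^\e)}\leq\sum_{a,i}\ell^x_{ai}\bar Y^\e_{ai}\log\frac{\bar Y_{ai}^\e}{Y_{ai}^\e}\,.
$$
Together with \eqref{eq:tangent} it gives
$$
S(Y^\e)-S(\bar Y^\e)\leq\frac12\sum_{a,i}\int_0^1\ell_{ai}(\a q^\e)\,\bar Y_{ai}^\e\log\frac{\bar Y_{ai}^\e}{Y_{ai}^\e}\,.
$$
By \eqref{eq:fix} and the Lipschitz property of $\Gamma_b$, we have $\ell_{ai}(\a q^\e)\bar Y^\e_{ai}=\bar\lambda_a+O(\e)$ in $L^2$. The logarithms are uniformly $O(|\log\e|)$. Also $\prod_i\bar Y^\e_{ai}\leq\bar r_a+C\e$ and $\prod_iY^\e_{ai}\geq\bar r_a$. Therefore
$$
S(Y^\e)-S(\bar Y^\e)\leq\frac12\sum_a\int_{\{\bar\lambda_a>0\}}\bar\lambda_a\log\big(1+C\e\bar\lambda_a^{1-d_a}\big)+O(\e|\log\e|)\,.
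$$
The right side tends to $0$ with $\e$ by bounded convergence, so $S(Y)\leq S(\bar Y)$.

\emph{Step 2: $A\leq G(r)$ if the $r_a$ are step paths on a common partition with $0<r_{a,0}<\dots<r_{a,k}$.} Fix $\mu\in(-1,1)^\nu$. We maximise $\sum_x\a_x\Psi^\mu_x(\zeta_x(Y))$ over the step paths $Y$ on this partition with $\prod_iY_{ai}=r_a$.

A maximiser exists. Indeed, in \eqref{eq:PDE} we have $m(\partial_h\Phi)^2\leq1-w_k$ for $t<\max Z$, so that
$$
\Psi_x^\mu(Z)\leq\Psi_{b_x}(Z)\leq|b_x|+\sqrt{\max Z}-\tfrac12w_k\max Z\,.
$$
Thus on a superlevel set all the $Y_{ai}$ are bounded, and by the constraint they are bounded away from zero.

Let $Y$ be a maximiser and let $\hat q$ be given by \eqref{eq:qhat} for $Z=\zeta(Y)$. We fix $a$, drop it from the notation, and put $\hat\pi_i:=\ell_i(\a\hat q)\in\cQ$. We claim that
\begin{equation}\label{eq:claim}
\sum_{i=1}^d\ip{\hat\pi_i,Y_i}-\int_0^1\prod_{i=1}^d\hat\pi_i\leq(d-1)\int_0^1r^{\frac1{d-1}}\,.
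\end{equation}
Summed over $a$, this says $\cJ(\zeta(Y),\hat q)\leq\cF(Y)$. Lemma \ref{lem:sum} then gives $A^\mu\leq G(r)$, and the step follows from Proposition \ref{prop:BM}.

To prove \eqref{eq:claim}, note that the product and monotonicity constraints are affine in the variables $\log Y_{i,l}$. So the Karush--Kuhn--Tucker conditions hold. There are $\lambda_l\in\R$ and $\Lambda_{i,l}\geq0$ such that
\begin{equation}\label{eq:KKT}
w_l\hat\pi_{i,l}Y_{i,l}=w_l\lambda_l+\Lambda_{i,l}-\Lambda_{i,l+1}\,,\qquad0\leq l\leq k\,,
\end{equation}
where $\Lambda_{i,0}=\Lambda_{i,k+1}=0$, and $\Lambda_{i,l}=0$ whenever $Y_{i,l}>Y_{i,l-1}$. We view $\lambda$ as a step function and set $\pi_i:=\lambda/Y_i$. Summing \eqref{eq:KKT} over $l$ gives
\begin{equation}\label{eq:lam}
\ip{\hat\pi_i,Y_i}=\int_0^1\lambda\,.
\end{equation}
We have $\Lambda_{i,l}/Y_{i,l-1}=\Lambda_{i,l}/Y_{i,l}$ for $1\leq l\leq k$. Dividing \eqref{eq:KKT} by $Y_{i,l}$ and summing by parts, we get for every step path $f$ on the partition
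\begin{equation}\label{eq:dom}
\ip{\hat\pi_i-\pi_i,f}=\sum_{l=1}^k\frac{\Lambda_{i,l}}{Y_{i,l}}(f_l-f_{l-1})\geq0\,.
\end{equation}

Next we check that each $\pi_i$ is a path. By \eqref{eq:KKT}, $\lambda_0\geq0$. If $Y_{i,l}>Y_{i,l-1}$, then $\Lambda_{i,l}=0$, and \eqref{eq:KKT} gives
$$
\pi_{i,l}\geq\hat\pi_{i,l}\geq\hat\pi_{i,l-1}\geq\pi_{i,l-1}\,,\qquad\lambda_l\geq\hat\pi_{i,l}Y_{i,l}\geq\hat\pi_{i,l-1}Y_{i,l-1}\geq\lambda_{l-1}\,.
$$
Since $r_l>r_{l-1}$, for each $l\geq1$ this happens for at least one $i$. So $\lambda$ is non-negative and non-decreasing. This gives $\pi_{i,l}\geq\pi_{i,l-1}$ also when $Y_{i,l}=Y_{i,l-1}$.

Products of paths are paths, so \eqref{eq:dom} lets us replace $\hat\pi_i$ by $\pi_i$ one factor at a time:
$$
\int_0^1\prod_i\hat\pi_i\geq\int_0^1\prod_i\pi_i=\int_0^1\frac{\lambda^d}r\,.
$$
By \eqref{eq:lam}, the left side of \eqref{eq:claim} is therefore at most the integral of $\lambda d-\lambda^d/r$. The inequality of arithmetic and geometric means bounds this function by $(d-1)r^{1/(d-1)}$, which proves \eqref{eq:claim}.

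\emph{Step 3: $A\leq G(r)$ for every $r$.} We first show that if $\tilde f,\tilde g$ are paths bounded away from zero and $\varrho\leq\tilde f\tilde g$ is a path, then $\varrho=fg$ for some paths $f\leq\tilde f$, $g\leq\tilde g$. Put
$$
g(s):=\sup_{s'\leq s}\frac{\varrho(s')}{\tilde f(s')}\,,\qquad f:=\frac\varrho g\ \text{ on }\{\varrho>0\}\,,\qquad f:=0\ \text{ elsewhere}\,.
$$
Then $g$ is a path, $g\leq\tilde g$ and $f\leq\tilde f$. If $s_1<s_2$ and $\varrho(s_1)>0$, then
$$
g(s_2)\leq\max\Big\{g(s_1),\frac{\varrho(s_2)}{\tilde f(s_1)}\Big\}\leq g(s_1)\frac{\varrho(s_2)}{\varrho(s_1)}\,,
$$
so $f$ is non-decreasing. By induction the same holds for any number of factors.

Given $r$ and $\e>0$, choose $\tilde r\geq r$ as in Step 2 with
$$
\sum_a\frac{d_a-1}2\int_0^1\Big(\tilde r_a^{\frac1{d_a-1}}-r_a^{\frac1{d_a-1}}\Big)\leq\e\,.
$$
If $\tilde Y$ is admissible for $\tilde r$, its components are bounded away from zero, so some $Y\leq\tilde Y$ is admissible for $r$. As $\Psi_b$ is non-increasing, $\cF(\tilde Y)\leq\cF(Y)+\e$. Hence $A\leq G(\tilde r)\leq G(r)+\e$. This completes the proof of \eqref{eq:gen}.

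\emph{Step 4: the Hopf formula.} Since $\cJ^\mu\leq\cJ$, Proposition \ref{prop:BM} gives $A\leq\sup_Z\cJ(Z,q)$ for every $q$. If all $|b_x|\leq L$, we argue as in \cite{CIM}. The functional $\cJ(\cdot,\bar q)$ is concave by Theorem \ref{th:conc}(ii), and its derivative vanishes at $Z[\bar q]$ by \eqref{eq:fix}. So its supremum is $\cJ(Z[\bar q],\bar q)=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
The dRBM has the form \eqref{eq:Xi} with $\mathcal A=V$, $d_x=2$, $\ell_{x1}(R)=\b R_x$ and $\ell_{x2}(R)=\b\sum_{y\sim x}R_y$. For $Y_{x1}=\b Q_x$ and $Y_{x2}=\b p_x$ we have $\cF(Y)=\overline\cP(p,Q)$. So \eqref{eq:gen} becomes \eqref{eq:hyp} after rescaling $r$ by $\b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(i)]
For the dRBM and any $q,\hat q\in\cQ^\nu$, expanding the products gives
\begin{equation}\label{eq:sumrule}
\cJ(Z[q],\hat q)=\cP(q)-\frac{\b^2}2\sum_{x=1}^{\nu-1}\a_x\a_{x+1}\ip{\hat q_x-q_x,\hat q_{x+1}-q_{x+1}}\,.
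\end{equation}
Fix $\mu$ and step paths $q_V$, and let $\hat q$ be given by \eqref{eq:qhat} for $Z=Z[q]$. For $y\in H$ the path $Z_y[q]$, and hence $\hat q_y$, does not depend on $q_H$. We may therefore choose $q_H:=\hat q_H$, and then the sum in \eqref{eq:sumrule} vanishes. Lemma \ref{lem:sum} and Proposition \ref{prop:BM} give
$$
A\leq\max_{q_H}\cP(q_V,q_H)\,.
$$
The maximum exists because $\cQ_{\leq1}$ is compact in $L^1$. The bound extends to all $q_V$ because $\cP$ is Lipschitz in $L^1$ on $\cQ_{\leq1}^\nu$.

Now take $\bar q$ from Proposition \ref{prop:C}, so that $A=\cP(\bar q)$ by \eqref{eq:sumrule}. The only non-affine terms of $q_H\mapsto\cP(\bar q_V,q_H)$ are the $\Psi_{b_x}(Z_x[q])$ with $x\in V$. This map is thus concave by Theorem \ref{th:conc}(ii), and its derivative vanishes at $\bar q_H$ by \eqref{eq:fix}. Its maximum is $A$, which proves \eqref{eq:minmax}.

For \eqref{eq:RSminmax} we may assume that all biases are non-zero, since the general case follows by continuity and compactness. For $x\in V$, the restriction of $\Psi_{b_x}$ to positive constants is concave, analytic and not affine, hence strictly concave. The map $q_H\mapsto(Z_x[q])_{x\in V}$ is injective, so $\RS$ has a unique maximiser in $q_H$. Let $q^*$ realise the $\min\max$. By the envelope theorem,
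\begin{equation}\label{eq:foc}
\sum_{x\in V}\partial_{q_x}\RS(q^*)(q_x-q_x^*)\geq0\geq\sum_{y\in H}\partial_{q_y}\RS(q^*)(q_y-q_y^*)\qquad\text{for all }q\in[0,1]^\nu\,.
\end{equation}
Put $\tilde q_x:=\Gamma_{b_x}(Z_x[q^*])\in(0,1)$. Then $\partial_{q_x}\RS(q^*)=\frac12\a_xZ_x[q^*-\tilde q]$. At $q=\tilde q$ the two sums in \eqref{eq:foc} coincide, so both vanish. As $\tilde q$ is an interior point of the cube, the gradient of $\RS$ at $q^*$ is zero, that is, $Z[q^*]=Z[\tilde q]$. Hence $\tilde q$ solves \eqref{eq:fix}. Finally $q^*-\tilde q$ lies in the kernel of the quadratic form in \eqref{eq:P}, so $\RS(q^*)=\RS(\tilde q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(ii)]
Let $\e:=\b^2$ be small. The map $q\mapsto(\Gamma_{b_x}(Z_x[q]))_x$ is then a contraction of $\cQ_{\leq1}^\nu$ in $L^2$, and it preserves constant paths. So \eqref{eq:fix} has a unique solution $\bar q$, which is constant, and $A=\RS(\bar q)$ by Proposition \ref{prop:C}. Since $\bar q_y=\tanh^2b_y+O(\e)$, there is $c_0>0$ with $\bar q_y\in[2c_0,1-2c_0]$ for all $y\in H$. All constants below are independent of $\e$ and $q_V$.

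Given $q_V\in\cQ_{\leq1}^V$, we set for $y\in H$
$$
\Delta_y:=\sum_{x\sim y}\a_x(q_x-\bar q_x)\,,\qquad q_y:=\bar q_y+c_0(\Delta_y+\varsigma)\,,
$$
where $\varsigma\in\{-1,1\}$ is chosen so that $\varsigma\sum_y\a_y\int_0^1\Delta_y\geq0$. Each $\Delta_y$ is non-decreasing with $|\Delta_y|\leq1$, so $q_y\in\cQ_{\leq1}$. If $q_V$ is constant, so is $q_H$. Let $\delta:=\max_y\|\Delta_y\|$ and
$$
B_x(f):=\Psi_{b_x}(Z_x[\bar q]+f)-\Psi_{b_x}(Z_x[\bar q])+\tfrac12\ip{\bar q_x,f}\,.
$$
Expanding \eqref{eq:P} around $\bar q$ gives
$$
\cP(q)-A=\sum_{x=1}^\nu\a_xB_x(Z_x[q-\bar q])+\frac{c_0\e}2\sum_{y\in H}\a_y\ip{\Delta_y,\Delta_y+\varsigma}\,.
$$
By \eqref{eq:fix} and the Lipschitz property of $\Gamma_b$,
$$
|B_x(f)-B_x(\tilde f)|\leq C(\|f\|+\|\tilde f\|)\|f-\tilde f\|\,.
$$
For $y\in H$ we have $Z_y[q-\bar q]=\e\Delta_y$, so the corresponding term is $O(\e^2\delta)$. For $x\in V$, the function $Z_x[q-\bar q]$ differs by $O(\e\delta)$ in $L^2$ from the constant $f_x:=\varsigma c_0\e\sum_{y\sim x}\a_y$. Since \eqref{eq:second} is positive for $b=b_x$ and $Z_x[\bar q]=O(\e)$, Taylor's formula bounds $B_x(f_x)$ below by a positive multiple of $\e^2$. Altogether, for some $c_1>0$,
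$$
\cP(q)-A\geq c_1\e^2+c_1\e\delta^2-C\e^2\delta\geq c_1\e^2-\frac{C^2}{4c_1}\e^3\geq\frac{c_1}2\b^4\,.
$$
As $q_V$ was arbitrary, both $\min\max$ values are at least $A+c_1\b^4/2$.
\end{proof}

\end{document}
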